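# A short proof of localization for cubical higher Chow groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the localization theorem for the cubical higher Chow complex of any scheme of finite type over any field. The proof uses no blow-ups and no form of Hironaka's polyhedra game. These are replaced by barycentric subdivision of tuples of lattice vectors and by a short elimination argument.

## 1. Introduction

Let $k$ be any field and let $d\in\mathbb Z$. For a $k$-scheme $X$ of finite type, let $z_d(X,\bullet)$ be its cubical higher Chow complex, recalled in §2.

**Theorem.** *Let $Y$ be a $k$-scheme of finite type, $j:U\hookrightarrow Y$ an open subscheme, and $W=Y\setminus U$ with its reduced structure. The sequence*
$$0\to z_d(W,\bullet)\to z_d(Y,\bullet)\xrightarrow{\,j^*\,} z_d(U,\bullet)$$
*is exact, and $\mathcal C_\bullet=\operatorname{coker}(j^*)$ is acyclic. Hence there is a distinguished triangle*
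$$z_d(W,\bullet)\to z_d(Y,\bullet)\to z_d(U,\bullet)\to z_d(W,\bullet)[1].$$

The difficulty is that a cycle over $U$ may meet all faces properly while its closure over $Y$ does not.

**Previous proofs.** Bloch stated the simplicial version for quasi-projective schemes in [B1] and proved it in [B2]. He repeatedly blows up faces of a cube until the strict transform of the closure meets all faces properly. The existence of such a tower rests on Spivakovsky's solution of Hironaka's polyhedra game [S]. He then covers the blown-up cube by oriented charts and constructs a homotopy back to the original cycle.

Levine [L1, L2] extended this method to all schemes of finite type over a field, and also over a discrete valuation ring, a case not considered here. Park [P] gave a purely cubical proof of the theorem as stated above. He quotes the two hardest steps from Bloch and Levine, namely the existence of the tower and the homotopy attached to it.

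**What is new.** The statement is known, and the contribution is a proof that needs neither of those steps.

1. We pull cycles back along arbitrary monomial maps, which need not be birational. Their exponent vectors need not be lattice bases or come from a fan. Ordinary barycentric subdivision therefore supplies the subdivision, its signs and its homotopy at once (Lemma 2).
2. We obtain proper intersection of the closures by elimination (Lemma 5). We choose one equation for each of finitely many coordinate projections, substitute the monomial map, and divide by a monomial.

The only outside inputs are dimension theory and the basic functorial properties of cycles in Fulton's book [F].

**Borrowed ideas.** The plan of pulling back along monomial cubes based at a general point is Bloch's, as is the reduction to infinite fields. Starting from a normalized cycle follows Park, and our homotopy (4) is his bi-division homotopy applied in all coordinates at once. Lemma 1 is the usual Dold–Kan argument. The recursion in Lemma 2 is the classical one [H, proof of Proposition 2.21]. Projections to hypersurfaces and families of torus translates, which appear in Lemma 5, are familiar in tropical geometry [BG, T]. All five lemmas are proved below.

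## 2. Cycles and a normal form

We use $\square=\mathbb A^1$ with faces $0,1$. The automorphism $y\mapsto y/(y-1)$ of $\mathbb P^1$ identifies this with the model $\mathbb P^1\setminus\{1\}$ with faces $0,\infty$.

A *face* of $\square^n$ is obtained by setting some coordinates, possibly none, equal to $0$ or $1$. A *facet* is a face of codimension one. The map $\iota_i^\delta:\square^{n-1}\to\square^n$ inserts $\delta\in\{0,1\}$ in position $i$, and $p_i:\square^n\to\square^{n-1}$ omits the $i$-th coordinate. For a morphism $f:\square^m\to\square^n$, we also write $f$ for $\mathrm{id}_X\times f$.

A closed subset $V\subset X\times\square^n$ is *admissible* if
$$\dim\bigl(V\cap(X\times F)\bigr)\le d+\dim F\quad\text{for every face }F,\tag{1}$$
where $\dim\emptyset=-\infty$. This condition is local on $X$, and it passes to closed subsets and finite unions. Let $\underline z_d(X,n)$ be the group of $(d+n)$-cycles $Z$ on $X\times\square^n$ whose support $|Z|$ is admissible. Put
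$$\partial_i^\delta=(\iota_i^\delta)^*,\qquad \partial=\sum_{i=1}^n(-1)^{i-1}(\partial_i^1-\partial_i^0),$$
$$z_d(X,n)=\underline z_d(X,n)\Big/\sum_i p_i^*\,\underline z_d(X,n-1).$$
This is the complex of [P], up to an overall sign in $\partial$.

**Pull-backs.** We use the following standard fact. Let $Z$ be a $(d+n)$-cycle on $X\times\square^n$, and let $f:\square^m\to\square^n$ satisfy $\dim f^{-1}|Z|\le d+m$. Then there is a $(d+m)$-cycle $f^*Z$ supported in $f^{-1}|Z|$, with these properties:

- It is additive in $Z$ and commutes with restriction to open subsets of $X$.
- It is the usual pull-back when $f$ is flat or is the inclusion of a facet.
- We have $g^*f^*Z=(fg)^*Z$ whenever $f^*Z$ and $(fg)^*Z$ are both defined.

Indeed, $f$ is a local complete intersection morphism, so it has a refined Gysin map $A_{d+n}(|Z|)\to A_{d+m}(f^{-1}|Z|)$ with these properties [F, Theorems 6.2 and 6.5, Proposition 6.6]. By the dimension hypothesis, the target is just the group of $(d+m)$-cycles on $f^{-1}|Z|$. The construction can be made over affine open subsets of $X$ and glued, so $X$ need not be separated.

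Now set
$$Q_n=\underline z_d(U,n)\big/j^*\underline z_d(Y,n).$$
Then $Q_\bullet$ is a complex, and $\mathcal C_n=Q_n/\sum_i p_i^*Q_{n-1}$.

**Lemma 1.** *Every class in $H_n(\mathcal C_\bullet)$ is represented by an element $z\in Q_n$ with $\partial_i^\delta z=0$ in $Q_{n-1}$ for all $i$ and $\delta$.*

*Proof.* Let $\mu_i:\square^{n+1}\to\square^n$ replace the two coordinates $x_i,x_{i+1}$ by their product. Each of $\iota_i^\delta$, $p_i$ and $\mu_i$ maps every face flatly onto a face. Their pull-backs therefore preserve admissibility and act on $Q_\bullet$.

The operators $E_i=p_i^*\partial_i^0$ are commuting idempotents. So $\prod_i(1-E_i)$ is a projector on $Q_n$, with kernel $\sum_i p_i^*Q_{n-1}$ and image $N_n=\bigcap_i\ker\partial_i^0$.

Write $\partial_i=\partial_i^1$. The operators $\partial_i$ and $\mu_i^*$ preserve $N_\bullet$, because $\iota_i^1$ and $\mu_i$ send each facet $\{x_l=0\}$ into a facet of the same kind. Thus $\mathcal C_\bullet\cong N_\bullet$, with differential $\sum_l(-1)^{l-1}\partial_l$. We have $\partial_l\partial_i=\partial_{i-1}\partial_l$ for $l<i$, and
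$$\partial_l\mu_i^*=\begin{cases}\mu_{i-1}^*\partial_l& l<i,\\ 1& l=i,\ i+1,\\ \mu_i^*\partial_{l-1}& l>i+1.\end{cases}$$

Let $1\le i<n$, and suppose that $z\in N_n$ satisfies $\partial z=0$ and $\partial_lz=0$ for all $l<i$. The identities give $\partial\mu_i^*z=(-1)^{i-1}\mu_i^*\partial_iz$. Hence $z-\mu_i^*\partial_iz$ is homologous to $z$. By the same identities, it is killed by $\partial_1,\dots,\partial_i$.

Make this replacement for $i=1,\dots,n-1$ in turn. The last face $\partial_nz$ then vanishes because $\partial z=0$. ∎

## 3. Subdividing tuples of lattice vectors

Fix $n\ge1$. Throughout, $L$ denotes a finite set of linear forms $\mathbb Z^n\to\mathbb Z$ containing the $n$ coordinate forms.

Consider tuples $s=[v_1,\dots,v_m]$ of nonzero vectors in $\mathbb Z^n$. Repetitions and the empty tuple are permitted. Call $s$ *$L$-small* if each $\lambda\in L$ is either $\ge0$ on all the $v_l$ or $\le0$ on all of them. Let $K_m(L)$ be the free abelian group on the $L$-small tuples of length $m$. These groups form a complex, with
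$$\partial[v_1,\dots,v_m]=\sum_{l=1}^m(-1)^{l-1}[v_1,\dots,\widehat{v_l},\dots,v_m].$$

When $L$ consists only of the coordinate forms, we write $K_\bullet$. Its generators are the tuples lying in a single closed orthant, and it contains every $K_\bullet(L)$.

Let $e_1,\dots,e_n$ be the standard basis. For $\epsilon\in\{0,1\}^n$ put $|\epsilon|=\sum_i\epsilon_i$, and define
$$s_\epsilon=[(-1)^{\epsilon_1}e_1,\dots,(-1)^{\epsilon_n}e_n],\qquad \alpha=\sum_\epsilon(-1)^{|\epsilon|}s_\epsilon\in K_n.$$
The terms of $\partial\alpha$ cancel in pairs, so $\partial\alpha=0$.

**Lemma 2.** *For every $L$ there are $\beta\in K_n(L)$ and $\gamma\in K_{n+1}$ with $\alpha=\beta+\partial\gamma$.*

*Proof.* We add one form $\lambda$ at a time. It suffices to show that every cycle of $K_\bullet(L)$ is homologous in $K_\bullet(L)$ to a cycle of $K_\bullet(L\cup\{\lambda\})$.

For a nonempty $L$-small tuple $s$, let $C(s)$ be the set of nonempty sums of its entries, with repetitions permitted. Since $s$ lies in an orthant, $0\notin C(s)$. Every tuple of elements of $C(s)$ is $L$-small.

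Choose $w_s\in C(s)$, with $\lambda(w_s)=0$ whenever this is possible. If it is impossible, then $\lambda$ has constant sign on $C(s)$. Indeed, if $\lambda(v)>0>\lambda(v')$, then $\lambda$ vanishes at $\lambda(v)v'-\lambda(v')v\in C(s)$.

Write $w*[v_1,\dots,v_m]=[w,v_1,\dots,v_m]$, so that $\partial(w*s)=s-w*\partial s$. Define linear operators $S$ and $h$ recursively by $S[\,]=[\,]$, $h[\,]=0$ and
$$Ss=w_s*S\partial s,\qquad hs=w_s*(s-h\partial s).$$
By induction, all entries occurring in $Ss$ and $hs$ lie in $C(s)$, so both chains belong to $K_\bullet(L)$. Moreover $Ss\in K_\bullet(L\cup\{\lambda\})$. This follows by induction if $\lambda(w_s)=0$, and from the constant sign of $\lambda$ on $C(s)$ otherwise.

Finally, $\partial h+h\partial=1-S$. This is clear in degree $0$. If it holds on $\partial s$, then $\partial(s-h\partial s)=S\partial s$, and so
$$\partial hs=s-h\partial s-w_s*S\partial s=s-h\partial s-Ss.$$
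Thus every cycle $\xi$ satisfies $\xi=S\xi+\partial h\xi$. ∎

## 4. Monomial cubes

In §§4–5 the field $k$ is infinite. "For general $c$" means for all $k$-points $c$ of some dense open subset of $\mathbb A^n$.

Let $s=[v_1,\dots,v_m]$ be a generator of $K_m$. Choose $\epsilon\in\{0,1\}^n$ with $(-1)^{\epsilon_i}v_{l,i}\ge0$ for all $l$ and $i$. For $c\in\mathbb A^n$, define $\sigma_s^c:\square^m\to\square^n$ by
$$\sigma_s^c(u)_i=\epsilon_i+(c_i-\epsilon_i)\,g_i(u),\qquad g_i(u)=\prod_{l=1}^m u_l^{|v_{l,i}|}.\tag{2}$$
This does not depend on the choice of $\epsilon$. The value $\epsilon_i$ is ambiguous only when all the $v_{l,i}$ vanish, and then the $i$-th coordinate is $c_i$.

The faces of this map are as follows:
$$\sigma_s^c\,\iota_l^1=\sigma^c_{[v_1,\dots,\widehat{v_l},\dots,v_m]},\qquad \sigma_s^c\,\iota_l^0\ \text{ maps into a facet of }\square^n.\tag{3}$$
For the second assertion, take the facet $\{x_i=\epsilon_i\}$ for any $i$ with $v_{l,i}\ne0$.

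The $2^n$ maps $\sigma_{s_\epsilon}^c$ form the subdivision of the cube at the point $c$. To compare this subdivision with the identity, we slide the subdivision point from $(1,\dots,1)$ to $c$. Define $H_\epsilon^c:\square\times\square^n\to\square^n$ by
$$H_\epsilon^c(t,u)_i=\epsilon_i+\bigl(1+t(c_i-1)-\epsilon_i\bigr)u_i.\tag{4}$$
At $t=1$ this is $\sigma_{s_\epsilon}^c$. At $t=0$ it replaces $u_i$ by $1$ whenever $\epsilon_i=1$, and leaves the other coordinates unchanged.

**Lemma 3.** *Let $\Gamma\subset X\times\mathbb A^n\times\square^m$ be locally closed, with all geometric fibres over $\square^m$ of dimension at most $d+n$. For general $c\in\mathbb A^n$, the fibre $\Gamma_c\subset X\times\square^m$ satisfies the inequalities (1).*

*Proof.* The part of $\Gamma$ over a face $F$ has dimension at most $d+n+\dim F$. Each of its irreducible components either does not dominate $\mathbb A^n$, or has general fibre of dimension at most $d+\dim F$. There are finitely many faces and components. ∎

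**Lemma 4.** *Let $V\subset X\times\square^n$ be admissible. For each $s$, the set $(\sigma_s^c)^{-1}V$ is admissible for general $c$. The same holds for each $(H_\epsilon^c)^{-1}V$.*

*Proof.* Fix a geometric point $u$ of $\square^m$. By (2), the $i$-th coordinate of $\sigma_s^c(u)$ is either the constant $\epsilon_i$ or a nonconstant affine function of $c_i$. So $c\mapsto\sigma_s^c(u)$ is an affine-linear surjection from $\mathbb A^n$ onto a face $F$. The preimage of $V$ under this map has dimension at most
$$(d+\dim F)+(n-\dim F)=d+n.$$
Now apply Lemma 3 to $\Gamma=\{(y,c,u):(y,\sigma_s^c(u))\in V\}$.

By (4), the same argument proves (1) for the part of $(H_\epsilon^c)^{-1}V$ where $t\ne0$. The part where $t=0$ also satisfies (1), because $H_\epsilon^c(0,-)$ is a composite of projections and face inclusions. ∎

## 5. The elimination lemma

In the next lemma, $V$ is not assumed to meet the faces properly.

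**Lemma 5.** *Suppose $d+n\ge0$, and let $V\subset Y\times\square^n$ be any closed subset of dimension at most $d+n$. There is a finite set $L$ such that, for every $L$-small tuple $s=[v_1,\dots,v_m]$ and for general $c$, the set*
$$(\sigma_s^c)^{-1}(V)\cap\{u_1\cdots u_m\ne0\}\tag{5}$$
*has admissible closure in $Y\times\square^m$.*

*Proof.* By taking a finite affine cover of $Y$ and the union of the resulting sets $L$, we may assume that $Y$ is affine. After a closed embedding, we may assume $Y=\mathbb A^r$.

Let $I$ run over the sets of $d+n+1$ of the coordinates $y_1,\dots,y_r,x_1,\dots,x_n$. The projection of $V$ to $\mathbb A^I$ is not dense. So there is a nonzero polynomial $P_I$ that vanishes on $V$ and involves only the variables in $I$. Let $D\ge1$ bound the degrees of these finitely many polynomials. Take $L$ to be the set of all integral linear forms whose coefficients have absolute value at most $D$.

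Let $s$ be $L$-small, with $\epsilon$ and $g=(g_1,\dots,g_n)$ as in (2). Fix $I$ and expand $P_I$ at the vertex $\epsilon$, in multi-index notation:
$$P_I(y,x)=\sum_{a\in A}q_a(y)\,(x-\epsilon)^a.$$
Here $A\subset\{0,\dots,D\}^n$ is nonempty and every $q_a$ is nonzero. Substituting (2) gives
$$P_I\bigl(y,\sigma_s^c(u)\bigr)=\sum_{a\in A}q_a(y)\,(c-\epsilon)^a\,g(u)^a.$$

For $a,b\in A$, the exponent of $u_l$ in $g^a/g^b$ is $\lambda(v_l)$, where $\lambda\in L$ is the form with coefficients $(-1)^{\epsilon_i}(a_i-b_i)$. Since $s$ is $L$-small, one of the monomials $g^a,g^b$ divides the other. We can therefore choose $b\in A$ such that $g^b$ divides every $g^a$. Then
$$R_I(y,c,u)=\sum_{a\in A}q_a(y)\,(c-\epsilon)^a\,\frac{g(u)^a}{g(u)^b}$$
is a polynomial, and $P_I(y,\sigma_s^c(u))=g(u)^b\,R_I(y,c,u)$.

For **every** geometric point $u$ of $\square^m$, the polynomial $R_I(y,c,u)$ in the variables $(y,c)$ is nonzero, because its coefficient of $(c-\epsilon)^b$ is $q_b(y)$. It involves only the variables in $I$, with $c_i$ in place of $x_i$.

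Let $\Gamma\subset\mathbb A^r\times\mathbb A^n\times\square^m$ be the common zero set of the $R_I$. On each geometric fibre of $\Gamma\to\square^m$, any $d+n+1$ of the coordinates $(y,c)$ are algebraically dependent. So these fibres have dimension at most $d+n$. (If there are no sets $I$, this holds because $r+n\le d+n$.)

By Lemma 3, the closed set $\Gamma_c$ is admissible for general $c$. It contains (5), since monomials in $u$ do not vanish there. ∎

**Example.** Take $Y=\mathbb A^1$, $d=-1$ and $V=\{x_1=x_2=y\}$. Admissibility requires avoiding the vertices, but $V$ meets the vertex $(0,0)$ over $y=0$. So does its pull-back for $s=[e_1,e_2]$.

For $s=[e_1+e_2,e_2]$, the map is $\sigma_s^c(u)=(c_1u_1,c_2u_1u_2)$. The equation $x_1-x_2=0$ becomes $u_1(c_1-c_2u_2)=0$. Dividing by $u_1$ shows that the closure of (5) lies in $\{u_2=c_1/c_2\}$, which contains no vertex for general $c$.

## 6. Proof of the theorem

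The sequence $0\to\underline z_d(W,n)\to\underline z_d(Y,n)\to\underline z_d(U,n)$ is exact by definition. The projector $\prod_i(1-E_i)$ from Lemma 1 also acts on this sequence. It exhibits the corresponding sequence for $z_d$ as a direct summand, which is therefore exact.

It remains to prove that $\mathcal C_\bullet$ is acyclic. Then $z_d(Y,\bullet)/z_d(W,\bullet)\to z_d(U,\bullet)$ is a quasi-isomorphism, which gives the triangle. Taking closures shows that $\mathcal C_0=0$, so let $n\ge1$.

### Infinite fields

By Lemma 1, a given class in $H_n(\mathcal C_\bullet)$ is represented by a cycle $Z\in\underline z_d(U,n)$ such that
$$\partial_i^\delta Z=j^*Z_i^\delta\quad\text{for some }Z_i^\delta\in\underline z_d(Y,n-1),$$
for all $i$ and $\delta$. We may assume $Z\ne0$, so that $d+n\ge0$. We will show that $Z$ is a boundary in $Q_\bullet$, and hence in $\mathcal C_\bullet$.

**Step 1: maps into facets contribute nothing.** The set
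$$B=\bigcup_{i,\delta}p_i^{-1}|Z_i^\delta|\subset Y\times\square^n$$
is admissible. Call a morphism $f:\square^m\to\square^n$ *allowed* if both $f^{-1}|Z|\subset U\times\square^m$ and $f^{-1}B\subset Y\times\square^m$ are admissible. In that case, let $\langle f\rangle\in Q_m$ be the class of $f^*Z$. The faces $f\iota_l^\delta$ of an allowed map are allowed, and $\partial_l^\delta\langle f\rangle=\langle f\iota_l^\delta\rangle$. Moreover,
$$\langle f\rangle=0\quad\text{if $f$ is allowed and maps into a facet.}\tag{6}$$
Indeed, in that case $f=\iota_i^\delta p_if$ for some $i$ and $\delta$, so
$$f^*Z=(p_if)^*\partial_i^\delta Z=j^*\bigl((p_if)^*Z_i^\delta\bigr).$$
The cycle $(p_if)^*Z_i^\delta$ is defined and belongs to $\underline z_d(Y,m)$, because $(p_if)^{-1}|Z_i^\delta|\subset f^{-1}B$.

**Step 2: choice of the subdivision.** Let $V$ be the closure of $|Z|$ in $Y\times\square^n$. It has dimension $d+n$. Choose $L$ for $V$ by Lemma 5, and write $\alpha=\beta+\partial\gamma$ as in Lemma 2. Only finitely many tuples occur in these chains. By Lemmas 4 and 5, we can choose one point $c\in k^n$ such that:

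- every $H_\epsilon^c$ is allowed;
- $\sigma_s^c$ is allowed for every $s$ occurring in $\alpha$, $\beta$ or $\gamma$;
- the set (5) has admissible closure for every $s$ occurring in $\beta$.

By (3), the tuples $s$ for which $\sigma_s^c$ is allowed span a subcomplex of $K_\bullet$. By (3) and (6), the rule $\phi(s)=\langle\sigma_s^c\rangle$ defines a chain map from this subcomplex to $Q_\bullet$. Hence
$$\phi(\alpha)=\phi(\beta)+\partial\phi(\gamma).\tag{7}$$

**Step 3: $\phi(\beta)=0$.** Let $s$ occur in $\beta$, and let $T$ be a component of $(\sigma_s^c)^*Z$. Since $T$ is admissible of dimension $d+n$, it is not contained in any $\{u_l=0\}$. Its generic point therefore lies in the set (5). So its closure $\overline T\subset Y\times\square^n$ is admissible, and $[T]=j^*[\overline T]$ vanishes in $Q_n$.

**Step 4: $\phi(\alpha)$ is homologous to $Z$.** Put
$$\eta=\sum_\epsilon(-1)^{|\epsilon|}\langle H_\epsilon^c\rangle\in Q_{n+1}.$$
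We read off its faces from (4).

- At $t=1$ we obtain $\phi(\alpha)$.
- At $t=0$, the map with $\epsilon=0$ is the identity and the others map into facets. By (6), we obtain $\langle\mathrm{id}\rangle$.
- At $u_l=0$, the map $H_\epsilon^c$ lands in the facet $\{x_l=\epsilon_l\}$. By (6), we obtain $0$.
- At $u_l=1$, the map $H_\epsilon^c$ does not depend on $\epsilon_l$. The terms cancel in pairs.

Thus $\partial\eta=\phi(\alpha)-\langle\mathrm{id}\rangle$. Together with (7) and Step 3, this gives
$$\langle\mathrm{id}\rangle=\partial\bigl(\phi(\gamma)-\eta\bigr).$$
Since $\langle\mathrm{id}\rangle$ is the class of $Z$, the theorem holds for infinite $k$.

### Finite fields

Let $k$ be finite and let $\xi\in H_n(\mathcal C_\bullet)$. For a finite extension $k'/k$, pull-back and push-forward along $X_{k'}\to X$ preserve admissibility. They commute with $\partial_i^\delta$, $p_i^*$ and $j^*$, and pull-back followed by push-forward is multiplication by $[k':k]$ [F, Proposition 1.7, Example 1.7.4, Theorem 6.2]. So if $\xi$ vanishes over $k'$, then $[k':k]\,\xi=0$.

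For a prime $\ell$, the union in $\bar k$ of the extensions of $k$ of $\ell$-power degree is an infinite field, so $\xi$ vanishes over it. The finitely many cycles that witness this are defined over a finite subextension, and $\xi$ already vanishes there. Hence a power of $\ell$ kills $\xi$. Taking $\ell=2$ and $\ell=3$ gives $\xi=0$. ∎

## References

[BG] R. Bieri and J. R. J. Groves, *The geometry of the set of characters induced by valuations*, J. Reine Angew. Math. **347** (1984), 168–195.

[B1] S. Bloch, *Algebraic cycles and higher K-theory*, Adv. Math. **61** (1986), 267–304.

[B2] S. Bloch, *The moving lemma for higher Chow groups*, J. Algebraic Geom. **3** (1994), 537–568.

[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[L1] M. Levine, *Blowing up monomial ideals*, J. Pure Appl. Algebra **160** (2001), 67–103.

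[L2] M. Levine, *Techniques of localization in the theory of algebraic cycles*, J. Algebraic Geom. **10** (2001), 299–363.

[P] J. Park, *On localization for cubical higher Chow groups*, arXiv:2108.13561.

[S] M. Spivakovsky, *A solution to Hironaka's polyhedra game*, in: Arithmetic and Geometry, Vol. II, Progr. Math. **36**, Birkhäuser, 1983, 419–432.

[T] J. Tevelev, *Compactifications of subvarieties of tori*, Amer. J. Math. **129** (2007), 1087–1104.
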